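\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{hq}{Theorem (Harper--Quick)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}

\title{Sharp bounds for the probability of generating\\ groups with few normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_d(G)$ be the probability that $d\ge2$ random elements generate $G$. Harper and Quick proved that $P_d(G)\ge(1-o(1))P_d(G/N)$ as $|G/N|\to\infty$, provided all chief series of the finite group $G$ pass through $N$ and agree below it. We improve both the conclusion and the hypothesis. First, for large $|G/N|$ the error term is at most $2^{-(d-1)\sqrt{\log_2|G/N|}}$. This is asymptotically best possible, including the leading constant. Second, their hypothesis allows only $\log_2x$ normal subgroups of index at most $x$ not containing $N$. We show that, for regular $f$, one can allow $2^{f(\log_2x)}$ such subgroups, all of large index, if and only if $\int^\infty(f(t)/t)^d(\log t)^{d-1}\,dt$ converges. The same integral decides which bounds on the normal subgroup growth of a $d$-generated profinite group force $P_d(G)>0$.
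\end{abstract}

\section{Introduction}

All logarithms are to base $2$. Finite groups count as profinite groups. Subgroups are closed, maximal subgroups are open, and generation is topological. We write $P_d(G)$ for the probability that $d$ Haar-random elements generate $G$, and $d(G)$ for the least number of generators. For $N\trianglelefteq G$ put
\[
\zeta_{G,N}(s)=\sum_{M\text{ maximal},\ N\not\le M}|G:M|^{-s},
\qquad \zeta_G=\zeta_{G,G}.
\]

\subsection{Previous results}

Dixon \cite{Dix}, Kantor and Lubotzky \cite{KaL}, and Liebeck and Shalev \cite{LS} proved that $P_2(S)\to1$ as the order of the finite simple group $S$ tends to infinity. This was extended to iterated wreath products by Bhattacharjee \cite{Bh} and Quick \cite{Q}. For groups with a unique minimal normal subgroup $N$, the ratio $P_d(G)/P_d(G/N)$ was bounded by Lucchini and Morini \cite{LM} and by Detomi and Lucchini \cite{DL}.

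The strongest result of this kind known to us is due to Harper and Quick \cite[Theorem~5]{HQ}. A chain $N_0>\dots>N_\ell=1$ is a \emph{prescribed chief tail} of a finite group $G$ if every chief series of $G$ ends with it.

\begin{hq}
For every $\varepsilon>0$ there is $c$ such that, if $N$ is a term of a prescribed chief tail of a finite group $G$, $|G/N|\ge c$ and $d\ge2$, then $P_d(G)\ge(1-\varepsilon)P_d(G/N)$.
\end{hq}

No rate of convergence is stated there. They deduce that a profinite group with finitely many chief series is finitely generated and has $P_d(G)>0$ for all $d\ge d(G)$ \cite[Theorem~7]{HQ}.

For general profinite groups, Mann and Shalev \cite{MS} proved that $P_d(G)>0$ for some $d$ if and only if $G$ has polynomial maximal subgroup growth. The number of random generators needed is estimated in \cite{Lub,JP,BEJ}. Those estimates involve additive or multiplicative losses, whereas we are concerned with a prescribed $d$, such as $d=2$.

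\subsection{New results}

Our first theorem gives the optimal error term in the Harper--Quick theorem.

\begin{mainthm}\label{A}
There is an absolute constant $Q_0$ such that, if $N$ is a term of a prescribed chief tail of a finite group $G$, $|G/N|\ge Q_0$ and $d\ge2$, then
\[
P_d(G)\ge\Bigl(1-2^{-(d-1)\sqrt{\log|G/N|}}\Bigr)P_d(G/N).
\]
For each fixed $d$, the statement becomes false, whatever $Q_0$ is, if the error term is multiplied by a constant less than $1$. If $c(\varepsilon)$ is the infimum of the valid constants in the Harper--Quick theorem, then for small $\varepsilon$
\[
\bigl(\log(1/\varepsilon)-1\bigr)^2-2\le\log c(\varepsilon)\le\bigl(\log(1/\varepsilon)\bigr)^2 .
\]
\end{mainthm}

For example, if $G$ has a unique chief series and its simple quotient $S$ is large, then $0\le P_2(S)-P_2(G)\le2^{-\sqrt{\log|S|}}$.

Our second theorem has no structural hypothesis. For a finite group $X$, let $\omega(X)$ be the logarithm of the number of normal subgroups of $X$ contained in $\soc X$. Thus $\omega(X)=1$ exactly when $X$ has a unique minimal normal subgroup. For a profinite group $G$ and $N\trianglelefteq G$, let $\K(G,N)$ be the set of open normal subgroups of $G$ that do not contain $N$. Put
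\begin{align*}
\nu_{G,N}(x)&=\#\{K\in\K(G,N):|G:K|\le x\},\\
w_{G,N}(t)&=\max\{\omega(G/K):K\in\K(G,N),\ |G:K|\le2^t\},
\end{align*}
where $\max\emptyset=0$. The function $w_{G,N}$ is finite and nondecreasing. For a function $f\ge0$ define
\[
J_s(f)=\int_1^\infty\Bigl(\frac{f(t)}t\Bigr)^s(\log 2t)^{s-1}\,dt .
\]

\begin{mainthm}\label{B}
For every real $s>3/2$ there is a constant $C_s$ such that, for every profinite group $G$ and every $N\trianglelefteq G$ with $J_s(w_{G,N})<\infty$, the sum $\zeta_{G,N}(s)$ converges and
\[
\min\{1,\zeta_{G,N}(s)\}\le C_s\,J_s(w_{G,N}).
\]
Consequently $P_d(G)\ge\bigl(1-C_sJ_s(w_{G,N})\bigr)P_d(G/N)$ for all integers $d\ge s$.
\end{mainthm}

If $N$ lies in a prescribed chief tail, then $\K(G,N)$ consists of the terms below $N$. So $w_{G,N}\le1$, and $w_{G,N}(t)=0$ for $t\le\log|G/N|$. The Harper--Quick theorem therefore follows from the case $w_{G,N}\le1$ of Theorem~\ref{B}.

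The integral in Theorem~\ref{B} gives the exact threshold. Call a continuous function $f:[1,\infty)\to[1,\infty)$ \emph{regular} if, on some interval $[t_*,\infty)$, it is nondecreasing and $f(t)/t^\beta$ is nonincreasing for some $\beta\in(0,1)$.

\begin{mainthm}\label{C}
Let $d\ge2$ be an integer and let $f$ be regular. The following are equivalent.
\begin{enumerate}
\item[(i)] $J_d(f)<\infty$.
\item[(ii)] For every $\varepsilon>0$ there is $c$ such that $P_d(G)\ge(1-\varepsilon)P_d(G/N)$ whenever $G$ is finite, $N\trianglelefteq G$, $\nu_{G,N}(c)=0$, and $\nu_{G,N}(x)\le2^{f(\log x)}$ for all $x\ge2$.
\item[(iii)] Every $d$-generated profinite group $G$ with $\nu_{G,G}(x)\le2^{f(\log x)}$ for all large $x$ has $P_d(G)>0$.
\end{enumerate}
\end{mainthm}

The hypotheses of Harper and Quick give $\nu_{G,N}(c)=0$ and $\nu_{G,N}(x)\le\log x$. By Theorem~\ref{C}, the bound $\log x$ can be replaced by
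\[
2^{(\log x)^{1-1/d}/(\log\log x)^{b}}\qquad(x\text{ large})
\]
for every $b>1$, but not for $b=1$. In this generality the condition $\nu_{G,N}(c)=0$ cannot be replaced by $|G/N|\ge c$, as $G=C_2\times A_m$ with $N=C_2$ shows.

\begin{maincor}\label{D}
Let $0<\alpha<1$. Let $G$ be a profinite group with at most $2^{(\log x)^\alpha}$ open normal subgroups of index at most $x$, for all large $x$. Then $G$ is finitely generated, and $P_d(G)>0$ whenever $d\ge d(G)$ and $d>1/(1-\alpha)$. The abscissa of convergence of $\zeta_G$ is at most
\[
\max\Bigl\{\frac32,\ \frac1{1-\alpha}\Bigr\},
\]
and this value is attained for every $\alpha$.
\end{maincor}

By comparison, the groups in \cite[Theorem~7]{HQ} have $O(\log x)$ open normal subgroups of index at most $x$.

We count maximal subgroups according to their cores, as in \cite{Lub,JP}. We bound the contribution of each primitive quotient in terms of its order, which makes the analysis of widths of chief factors in \cite{HQ} unnecessary. We then show that many primitive quotients of comparable order force one quotient with a large socle. The results depend on the classification of finite simple groups through the facts listed next. We do not compute $Q_0$ or $C_s$.

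\section{Results used}

We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ for $a\ll b\ll a$. Implied constants may depend on $s$, and in Section~\ref{s:sharp} on $f$, but on nothing else. For a nonabelian finite simple group $T$, let $\rho(T)$ be the least index of a proper subgroup.

\begin{enumerate}
\item[(F1)] A finite group has $O(n^{3/2})$ core-free maximal subgroups of index $n$. This is due to Liebeck, Pyber and Shalev \cite[Theorem~1.4 and the following remark]{LPS}; it is stated in this form in \cite[\S2]{LMS}.

\item[(F2)] An almost simple group $A$ has $O((\log|A|)^3)$ conjugacy classes of maximal subgroups \cite[Theorem~1.3]{GLT}.

\item[(F3)] The group $\Out T$ is soluble of order $O(\log|T|)$, and $\rho(A_m)=m$. If $T$ has Lie type and untwisted rank $r$ over $\F_q$, then $\log|T|\asymp r^2\log q$ and $\log\rho(T)\asymp r\log q$ \cite[Chapter~5]{KL}. Hence $\log|\Out T|\ll\log\rho(T)$ for all $T$, and $\log|T|\ll(\log\rho(T))^2$ unless $T$ is alternating. A classical simple group of rank $r\ge6$ contains $A_{r-1}$, by means of permutation matrices.

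\item[(F4)] If $V$ is a faithful irreducible $\F_pH$-module, then $|H^1(H,V)|\le|V|^{1/2}$ \cite[Theorem~1]{GH}.

\item[(F5)] Every nontrivial element of a finite simple group belongs to a generating pair \cite{GK}.

\item[(F6)] A proper irreducible subgroup of $\GL_a(2)$ has order at most $2^{(1/2+o(1))a^2}$. Indeed, by \cite[Theorem~4.1]{Li}, a maximal subgroup lies in one of Aschbacher's geometric classes, or is alternating or symmetric of degree at most $a+2$, or has order less than $2^{3a}$. The irreducible geometric subgroups (imprimitive, field extension, tensor and symplectic) have order at most $2^{a^2/2+O(a\log a)}$.

\item[(F7)] $H^1(\GL_a(2),\F_2^a)=0$ for $a\ge4$, and $|H^1(\SL_2(q),\F_q^2)|=q$ for even $q\ge4$ \cite{Bell}.
\end{enumerate}

The following lemma goes back to Gasch\"utz \cite{Ga}; see also \cite[Lemma~2.1]{HQ}.

\begin{lemma}\label{l:prob}
If $\zeta_{G,N}(d)<\infty$, then $P_d(G)\ge(1-\zeta_{G,N}(d))P_d(G/N)$.
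\end{lemma}

\begin{proof}
A tuple that generates $G$ modulo $N$ but does not generate $G$ lies in $M^d$ for a maximal subgroup $M$ with $MN=G$. The surjection $M\to G/N$ preserves normalized Haar measure. So the tuples in $M^d$ that generate modulo $N$ have measure $|G:M|^{-d}P_d(G/N)$ in $G^d$. Now sum over $M$.
\end{proof}

\section{Primitive groups}

For a finite group $X$ let $z_s(X)=\sum_M|X:M|^{-s}$, where $M$ runs over the core-free maximal subgroups. Grouping maximal subgroups by their cores gives
\begin{equation}\label{e:cores}
\zeta_{G,N}(s)=\sum_{K\in\K(G,N)}z_s(G/K).
\end{equation}
The group $X$ is \emph{primitive} if $z_s(X)\ne0$. It then has one of three types \cite[Chapter~4]{DM}.
\begin{enumerate}
\item[I.] The socle is an abelian, self-centralizing minimal normal subgroup $V$. The core-free maximal subgroups are the complements to $V$.
\item[II.] There is a unique minimal normal subgroup $T^k$, with $T$ nonabelian simple. Then $X\le\Aut T\wr\Sym(k)$. We call $k$ the \emph{width}.
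\item[III.] There are exactly two minimal normal subgroups. They are nonabelian, each is the centralizer of the other, and each is complemented by every core-free maximal subgroup.
\end{enumerate}

Fix $s>3/2$ and put $\theta=(s-3/2)/2$. In types I and III, let $n$ be the order of a minimal normal subgroup. A group of order $n$ has at most $n^{\log n}$ automorphisms. Together with (F1), this gives
\begin{equation}\label{e:regular}
z_s(X)\ll n^{-2\theta},\qquad \log|X|\le\log n+(\log n)^2\le2(\log n)^2 .
\end{equation}

For type II we use the standard reduction to almost simple groups (compare \cite{AS}), and include the argument.

\begin{lemma}\label{l:typeII}
Let $X$ have type II with socle $T^k$, and let $\rho=\rho(T)$. Then
\begin{equation}\label{e:II}
z_s(X)\ll|T|^{-\theta k}+
\begin{cases}
m^{-k(s-1)}&\text{if }T\cong A_m,\\
\rho^{-k/2}&\text{if $T$ is not alternating.}
\end{cases}
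\end{equation}
Moreover, with $t=\log|X|$,
\begin{equation}\label{e:IIorder}
z_s(X)\ll\frac1{k^2}\Bigl(\frac{\log2t}{t}\Bigr)^{s-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $B=\soc X=T_1\times\dots\times T_k$. Let $M$ be a core-free maximal subgroup, and let $H_i$ be the projection of $M\cap B$ to $T_i$. Since $X=MB$, the group $M$ permutes the $T_i$ transitively, and permutes the $H_i$ accordingly. Also $|X:M|=|B:M\cap B|$.

If $H_1=1$, then $|X:M|=|T|^k$. If $H_1=T_1$, then $M\cap B$ is a product of full diagonal subgroups on the parts of an $M$-invariant partition of the factors. The parts have size at least $2$, since $B\not\le M$. In both cases $|X:M|=|T|^j$ for an integer $j\ge k/2$. By (F1), these subgroups contribute $\ll\sum_{j\ge k/2}|T|^{-2\theta j}\ll|T|^{-\theta k}$.

Now suppose $1<H_1<T_1$, and put $M_1=N_M(T_1)$. Let $U$ be any $M_1$-invariant subgroup with $H_1\le U<T_1$. The product $\widehat U$ of its $k$ conjugates under $M$ is a proper $M$-invariant subgroup of $B$ containing $M\cap B$. Thus $M\widehat U\cap B=\widehat U\ne B$, and maximality gives $\widehat U=M\cap B$. Hence $U=H_1$. Taking $U=H_1$ also shows that $M\cap B=H_1\times\dots\times H_k$.

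Let $A=N_X(T_1)/C_X(T_1)$, an almost simple group whose socle we identify with $T_1$. The image of $M_1$ supplements $T_1$ and normalizes $H_1$. Choose a maximal subgroup $L$ of $A$ containing $N_A(H_1)$. Then $LT_1=A$, so $L$ is core-free. By the previous paragraph $L\cap T_1=H_1$. Therefore $|X:M|=|A:L|^k$ and $|A:L|\ge\rho$.

The conjugacy class of $L$ determines that of $M$. To see this, suppose that $M'$, with projections $H_i'$, leads to a conjugate of $L$. Since $A=LT_1$, we have $H_1'=H_1^x$ for some $x\in T_1$. Given $i$, choose $g\in M$ with $T_1^g=T_i$, and $b\in B$ with $gb\in M'$. Then $H_i'=H_1^{xgb}=H_i^{x^gb}$, so $H_i'$ and $H_i$ are conjugate in $T_i$. Hence $M'\cap B$ and $M\cap B$ are conjugate in $B$, and so are their normalizers $M'$ and $M$.

These subgroups therefore contribute at most
\[
\Sigma=\sum_L|A:L|^{-k(s-1)},
\]
where $L$ runs over the classes of core-free maximal subgroups of $A$. If $T$ is not alternating, then (F2) and (F3) give $\Sigma\ll(\log\rho)^6\rho^{-k(s-1)}\ll\rho^{-k/2}$. If $T\cong A_m$, then
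\[
\Sigma\le m^{-k(s-1)}\sum_L\bigl(m/|A:L|\bigr)^{1/2}.
\]
We claim that the last sum is bounded, and may assume that $m$ is large. The intransitive $L$ contribute at most $\sum_{1\le j\le m/2}\bigl(m/\binom mj\bigr)^{1/2}$. Here the first two terms are at most $1$ and the others are $O(1/m)$. A transitive $L$ has index at least $2^{m/3}$, by the orders of wreath products if it is imprimitive and by Bochert's bound \cite[Theorem~3.3B]{DM} if it is primitive. There are $O((m\log m)^3)$ such classes by (F2). This proves the claim and \eqref{e:II}.

For \eqref{e:IIorder}, note that $t\le k\log|\Aut T|+k\log k\ll k^2\log|T|$. So $k^2t^{s-1}$ is polynomially bounded in $k\log|T|$. If $T$ is not alternating, it is also polynomially bounded in $k\log\rho$. This deals with the terms $|T|^{-\theta k}$ and $\rho^{-k/2}$. If $T\cong A_m$, then $m\le t\ll k^2m\log m$, so $t/\log2t\ll k^2m$. Hence
\[
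k^2(t/\log2t)^{s-1}m^{-k(s-1)}\ll k^{2s}\,5^{-(k-1)(s-1)}\ll1. \qedhere
\]
\end{proof}

\section{The optimal error term}

We first show that large irreducible linear groups have small cohomology. The reduction to a simple group, and the use of generators to bound cocycles, follow \cite{AG,GH}.

\begin{lemma}\label{l:cohom}
Let $V$ be a faithful irreducible $\F_pH$-module and let $y=\log|V|$. If $y$ exceeds a suitable absolute constant and $\log|H|\ge y^2/5$, then $|H^1(H,V)|\le|V|^{1/10}$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $E$ and $F$ be subgroups that centralize each other. Let $W$ be an $EF$-module that is semisimple over $F$ and has $W^E=W^F=0$. Then
\begin{equation}\label{e:vanish}
H^1(EF,W)=0.
\end{equation}
Indeed, by inflation--restriction this group embeds in $H^1(E,W)^F$. As $F$ acts on cochains of $E$ only through their values, the $F$-module $H^1(E,W)$ is a subquotient of a sum of copies of $W$. So it has no nonzero fixed points.

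Suppose that $h=|H^1(H,V)|>|V|^{1/10}$. If $1\ne E\trianglelefteq H$, then $V$ is semisimple over $E$ and $V^E=0$, so $H^1(H,V)$ embeds in $H^1(E,V)$. Let $D$ be a minimal normal subgroup of $H$. By \eqref{e:vanish} we must have $C_H(D)=1$. Thus $D=T_1\times\dots\times T_k$ with $T_i\cong T$ nonabelian simple, and $H\le\Aut T\wr\Sym(k)$.

Some irreducible $D$-summand $W$ of $V$ has $H^1(D,W)\ne0$. By \eqref{e:vanish}, exactly one $T_i$ acts nontrivially on $W$. The $H$-conjugates of $W$ span $V$. Hence $V=V_1\oplus\dots\oplus V_k$, where $V_i=[V,T_i]$ and $V_i^{T_i}=0$, and $H$ permutes the $V_i$ transitively. By Shapiro's lemma, $H^1(H,V)\cong H^1(N_H(T_1),V_1)$, and this embeds in $H^1(T_1,V_1)$.

Let $x$ be any nontrivial $p'$-element of $T_1$. By (F5), $T_1=\langle x,x'\rangle$ for some $x'$. A cocycle is determined by its values at $x$ and $x'$. Its value at $x$ lies in $[V_1,x]$, because $H^1(\langle x\rangle,V_1)=0$. There are $|V_1|$ coboundaries, so
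\begin{equation}\label{e:comm}
h\le|[V_1,x]|.
\end{equation}
In particular $h\le|V|^{1/k}$, so $k\le9$. The hypothesis on $|H|$ now gives $\log|T|\gg y^2$.

Since $T_1$ acts nontrivially on $V$, we have $\log\rho(T)\le y$. If $T$ has Lie type and rank $r$, then $y^2\ll\log|T|\ll r\log\rho(T)\le ry$, so $r\gg y$. Thus, for large $y$, the group $T$ is alternating or classical and contains $A_m$ for some $m\gg y$. So $T_1$ contains $E_1\times\dots\times E_b$, where $E_i\cong A_5$ and $b\gg y$.

Choose a nontrivial $p'$-element $x_i\in E_i$ for each $i$, and let $a=\dim V_1\le y$. Over $\overline{\F}_p$, each composition factor of $V_1$ for $E_1\times\dots\times E_b$ is a tensor product of irreducible $E_i$-modules. Nontrivial irreducible $A_5$-modules have dimension at least $2$, so at most $\log a$ of the $E_i$ act nontrivially on any one composition factor. As the $x_i$ are semisimple, $\dim[V_1,x_i]$ is additive over composition factors. Hence $\sum_i\dim[V_1,x_i]\le a\log a$. Applying \eqref{e:comm} to the best $x_i$ gives
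\[
y/10<\log h\le(y\log y)/b\ll\log y,
\]
which is false for large $y$.
\end{proof}

\begin{proposition}\label{p:gap}
Let $X$ be a finite group with a unique minimal normal subgroup $B$, and let $u=\log|X/B|$. If $u$ exceeds a suitable absolute constant, then either $X\cong\AGL_a(2)$ for some $a$, or
\[
z_d(X)\le2^{-1.1(d-1)\sqrt u}\qquad\text{for all }d\ge2.
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is primitive. Its core-free maximal subgroups are self-normalizing, so $z_d(X)$ is the sum of $|X:M|^{-(d-1)}$ over their conjugacy classes. Hence $z_d(X)\le z_2(X)^{d-1}$, and it suffices to treat $d=2$.

Suppose that $B=T^k$ is nonabelian, and put $y=k\log\rho(T)$. By (F3),
\[
u\le k\log|\Out T|+k\log k\ll y\log y.
\]
So $y/\sqrt u\to\infty$ as $u\to\infty$. By \eqref{e:II}, $z_2(X)\ll2^{-y/4}$, which suffices.

Now let $X=V\rtimes H$, where $H$ is irreducible on $V=B=\F_p^a$. Put $y=\log|V|$ and $h=|H^1(H,V)|$. There are $h$ classes of complements, so $z_2(X)=h2^{-y}$. We have $u\le y^2/\log p$, so $y$ is large. Assume that $X\not\cong\AGL_a(2)$. Then $u\le\frac23y^2$: this follows from $\log3>3/2$ if $p\ge3$, and from (F6) if $p=2$.

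If $u\le y^2/5$, then (F4) gives
\[
y-\log h\ge y/2\ge\tfrac{\sqrt5}{2}\sqrt u>1.1\sqrt u.
\]
Otherwise Lemma~\ref{l:cohom} gives
\[
y-\log h\ge0.9\,y\ge0.9\sqrt{3/2}\,\sqrt u>1.1\sqrt u. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\lambda=\sqrt{\log|G/N|}$, and let $N=N_0>N_1>\dots>N_\ell=1$ be the part of the tail starting at $N$. Every normal subgroup is a term of some chief series, so $\K(G,N)=\{N_1,\dots,N_\ell\}$. The group $X_i=G/N_i$ has the unique minimal normal subgroup $N_{i-1}/N_i$, and $\log|G/N_{i-1}|\ge\lambda^2+i-1$.

By Proposition~\ref{p:gap}, the $X_i$ that are not of the form $\AGL_a(2)$ contribute to \eqref{e:cores} at most
\[
2^{-(d-1)\lambda}\sum_{j\ge0}2^{-\sqrt{\lambda^2+j}/10}
=2^{-(d-1)\lambda}\,O(\lambda2^{-\lambda/10}).
\]

If $X_i\cong\AGL_a(2)$, then $\lambda^2\le\log|\GL_a(2)|\le a^2-1$. So $a\ge\lambda+1/(3\lambda)$, and $a$ is large. The proper quotients of $\AGL_a(2)$ are simple or trivial, so this happens for at most one $i$. By (F7), that term is
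\[
z_d(X_i)=2^{-(d-1)a}\le2^{-(d-1)\lambda}\,2^{-1/(3\lambda)}.
\]
Altogether,
\[
\zeta_{G,N}(d)\le2^{-(d-1)\lambda}\bigl(2^{-1/(3\lambda)}+O(\lambda2^{-\lambda/10})\bigr)
\]
with an absolute implied constant. Since $1-2^{-1/(3\lambda)}\gg1/\lambda$, the bracket is less than $1$ for large $\lambda$. Lemma~\ref{l:prob} now gives the inequality.

For sharpness, take $G=\AGL_a(2)$ and $N=\F_2^a$, with $a\ge4$. This group has a unique chief series, and $P_d(G/N)>0$. A generating $d$-tuple of $G/N$ has $2^{ad}$ lifts. A lift fails to generate $G$ exactly when it generates a complement to $N$. By (F7) there are $2^a$ complements, and each contains exactly one lift. Therefore
\[
P_d(G)/P_d(G/N)=1-2^{-(d-1)a}.
\]
Here $a^2-2\le\lambda^2\le a^2$, so $a-\lambda\to0$ as $a\to\infty$. Thus the error term is asymptotically attained.

Finally, the inequality just proved gives the upper bound on $c(\varepsilon)$. The example with $d=2$ and $a=\lceil\log(1/\varepsilon)\rceil-1$ gives $c(\varepsilon)\ge|\GL_a(2)|\ge2^{a^2-2}$, and hence the lower bound.
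\end{proof}

\section{Proof of Theorem~\ref{B}}

Write $\K=\K(G,N)$, $w=w_{G,N}$ and $J=J_s(w)<\infty$. The set $\K$ is closed under nonempty finite intersections. Since $w$ is nondecreasing, $J\ge w(t)^s\int_t^\infty v^{-s}\,dv$. Hence
\begin{equation}\label{e:point}
w(t)^s\le(s-1)J\,t^{s-1}\qquad(t\ge1).
\end{equation}
Call a finite family of subgroups \emph{irredundant} if no member contains the intersection of the others.

\begin{lemma}\label{l:irr}
Let $\tau\ge1$.
\begin{enumerate}
\item[(a)] If $K_1,\dots,K_j\in\K$ form an irredundant family, with $j\ge1$, and each has index at most $2^\tau$, then $j\le w(j\tau)$.
\item[(b)] The intersection $R_\tau$ of all members of $\K$ of index at most $2^\tau$ is open, and $\log|G:R_\tau|\le(s-1)J\tau^s$. In particular there are only finitely many such members.
\end{enumerate}
\end{lemma}

\begin{proof}
An empty intersection is taken to be $G$.

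(a) The subgroup $K=\bigcap_iK_i$ lies in $\K$ and has index at most $2^{j\tau}$. Put $D_i=\bigcap_{l\ne i}K_l$. The normal subgroups $D_i/K$ of $G/K$ are nontrivial. Their product is direct, since $D_i\cap\prod_{l\ne i}D_l\le D_i\cap K_i=K$. Choose a minimal normal subgroup of $G/K$ inside each of them. The $2^j$ partial products are distinct, so $\omega(G/K)\ge j$.

(b) By (a) and \eqref{e:point}, such a family satisfies $j^s\le(s-1)J(j\tau)^{s-1}$, that is, $j\le(s-1)J\tau^{s-1}$. Every finite family has an irredundant subfamily with the same intersection. So the logarithm of the index of any finite intersection is at most $(s-1)J\tau^s$. A finite intersection of largest index equals $R_\tau$.
\end{proof}

We now estimate \eqref{e:cores} according to the type of $G/K$. For $i\ge1$ put $\tau_i=2^i$. Say that $K\in\K$ has \emph{level} $i$ if $\tau_i/2\le\log|G:K|<\tau_i$.

\subsection*{Type II}

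Let $\K_k$ be the set of $K\in\K$ such that $G/K$ has type II and width $k$.

\begin{lemma}\label{l:width}
Every finite subset of $\K_k$ is irredundant.
\end{lemma}

\begin{proof}
Suppose that $K,K_1,\dots,K_j\in\K_k$ are distinct and $K_1\cap\dots\cap K_j\le K$. Let $B/K\cong T^k$ be the socle of $G/K$. If no $K_i$ lies in $K$, then $K_iK\ge B$ for all $i$. Since $B/K$ is perfect, this gives $[K_1,\dots,K_j]K\ge B$. That is impossible, because $[K_1,\dots,K_j]\le K_1\cap\dots\cap K_j\le K$.

So $K_i<K$ for some $i$. Then $G/K$ is a quotient of $(G/K_i)/\soc(G/K_i)$, which embeds in $\Out T'\wr\Sym(k)$ for some simple group $T'$. Now $\Out T'$ is soluble, and $G/K$ has no nontrivial soluble normal subgroup. Thus $G/K$ is a quotient of a subgroup of $\Sym(k)$, and $|T|^k$ divides $k!$. But $p^k\nmid k!$ for every prime $p$.
\end{proof}

Fix $k$, and let $j_i$ be the number of members of $\K_k$ of level $i$. By \eqref{e:IIorder},
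\begin{equation}\label{e:levels}
\sum_{K\in\K_k}z_s(G/K)\ll\frac1{k^2}\sum_ij_i\Bigl(\frac{\log2\tau_i}{\tau_i}\Bigr)^{s-1}.
\end{equation}
For each $i$ with $j_i\ge1$, put $I_i=[j_i\tau_i,\,2j_i\tau_i]$. By Lemmas~\ref{l:irr}(a) and~\ref{l:width}, we have $w\ge j_i$ on $I_i$. Also
\begin{equation}\label{e:interval}
j_i\Bigl(\frac{\log2\tau_i}{\tau_i}\Bigr)^{s-1}
\le2^s\int_{I_i}\Bigl(\frac{j_i}t\Bigr)^s(\log2t)^{s-1}\,dt .
\end{equation}

The intervals $I_i$ may overlap. However, $t\in I_i$ means that $t/2^{i+1}\le j_i\le t/2^i$. So if $i_0$ is the least index with $t\in I_{i_0}$, then every $i$ with $t\in I_i$ satisfies
\[
j_i\le2^{i_0+1-i}j_{i_0}\le2^{i_0+1-i}w(t).
\]
Hence $\sum_{i:\,t\in I_i}j_i^s\ll w(t)^s$. Summing \eqref{e:interval} over $i$ shows that \eqref{e:levels} is $O(J/k^2)$. Summing over $k$, type II contributes $O(J)$.

\subsection*{Type III}

If $K$ has level $i$, then the minimal normal subgroups of $G/K$ are chief factors of $G/R_{\tau_i}$. By Lemma~\ref{l:irr}(b) and the Jordan--H\"older theorem,
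\begin{equation}\label{e:JH}
\text{these fall into at most $(s-1)J\tau_i^s$ classes under $G$-isomorphism.}
\end{equation}
In types I and III, their order $n$ satisfies $n\ge2^{\sqrt{\tau_i}/2}$, by \eqref{e:regular}.

If $G/K$ has type III, with minimal normal subgroups $B_1$ and $B_2$, then $K=C_G(B_1)\cap C_G(B_2)$. So $K$ is determined by two of the classes in \eqref{e:JH}. By \eqref{e:regular}, type III contributes
\[
\ll J^2\sum_i\tau_i^{2s}\,2^{-\theta\sqrt{\tau_i}}\ll J^2 .
\]

\subsection*{Type I}

For an irreducible $G$-module $V$ of order $n$, let $\K_V$ be the set of $K\in\K$ such that $G/K$ has type I and socle $G$-isomorphic to $V$. Suppose $\K_V\ne\emptyset$. Put $C=C_G(V)$ and $q=|\End_G(V)|$, and write $n=q^a$. Then $|G:C|\le q^{a^2}$.

For $K\in\K_V$ we have $\soc(G/K)=C/K$. So all members of $\K_V$ have the same index, and $\K_V$ is finite. Let $R\in\K$ be their intersection. As in Gasch\"utz's theory of crowns, $C/R$ embeds in $\prod_{K\in\K_V}C/K$, so $C/R\cong V^e$ for some $e\ge1$. The submodules of $V^e$ correspond to the subspaces of $\F_q^e$. Each $K/R$ is a maximal submodule, and $\F_q^e$ has at least $q^{\lfloor e^2/4\rfloor}$ subspaces. Thus
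\[
|\K_V|\le\frac{q^e-1}{q-1},\qquad
\omega(G/R)\ge\lfloor e^2/4\rfloor\log q,\qquad
\log|G:R|\le(ea+a^2)\log q .
\]

Call $V$ \emph{exceptional} if $|\K_V|>n^\theta$. In that case $e\ge2$ and $e>\theta a$. So $t=\log|G:R|$ satisfies
\[
t\ll e^2\log q\ll\omega(G/R)\le w(t).
\]
By \eqref{e:point}, this forces $t\le\kappa J$ for a constant $\kappa=\kappa(s)\ge1$. Therefore every $K$ belonging to an exceptional module has $1\le\log|G:K|\le\kappa J$. There are finitely many such $K$, and there are none if $\kappa J<1$.

By \eqref{e:regular}, a nonexceptional $V$ contributes $\ll n^\theta n^{-2\theta}=n^{-\theta}$. By \eqref{e:JH}, these modules together contribute
\[
\ll J\sum_i\tau_i^s\,2^{-\theta\sqrt{\tau_i}/2}\ll J .
\]

\subsection*{Conclusion}

Apart from finitely many exceptional terms, the sum \eqref{e:cores} is $O(J+J^2)$. So it converges. If $\kappa J<1$, there are no exceptional terms and $\zeta_{G,N}(s)\ll J$. Otherwise $\min\{1,\zeta_{G,N}(s)\}\le\kappa J$. This proves the first assertion.

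The bound on $P_d(G)$ is trivial if $C_sJ\ge1$. Otherwise $\zeta_{G,N}(d)\le\zeta_{G,N}(s)\le C_sJ$, and Lemma~\ref{l:prob} applies. \qed

\section{The threshold}\label{s:sharp}

\begin{lemma}\label{l:wnu}
If $\nu_{G,N}(2^t)\ge1$, then $w_{G,N}(t)\le1+\log\nu_{G,N}(2^t)$.
\end{lemma}

\begin{proof}
Let $X=G/K$, where $K\in\K(G,N)$ has index at most $2^t$. Let $\overline N\ne1$ be the image of $N$. It suffices to show that at least half of the normal subgroups of $X$ inside $\soc X$ do not contain $\overline N$. This is clear if $\overline N\not\le\soc X$. Otherwise $\soc X=\overline N\times D$ with $D\trianglelefteq X$, and $Y\mapsto Y\cap D$ maps those containing $\overline N$ injectively to those not containing it.
\end{proof}

The next observation is standard; compare \cite{Mann}.

\begin{lemma}\label{l:positive}
If $\zeta_G(s)<\infty$, then $G$ is finitely generated, and $P_d(G)>0$ for all $d\ge\max\{s,d(G)\}$.
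\end{lemma}

\begin{proof}
Choose finitely many maximal subgroups so that the others contribute less than $1$ to $\zeta_G(s)$. Let $N$ be the intersection of their cores. Then $G/N$ is finite and $\zeta_{G,N}(s)<1$. By Lemma~\ref{l:prob}, $P_d(G)>0$ for all $d\ge\max\{s,d(G/N)\}$.
\end{proof}

Products of alternating groups were used by Kantor and Lubotzky \cite{KaL} to obtain finitely generated groups with zero generation probability. We choose the factors to match a given growth function.

\begin{proposition}\label{p:example}
Let $s>1$ and $c\ge2$, and let $f$ be regular with $J_s(f)=\infty$. Then there is a $2$-generated profinite group $G=\prod_jA_{m_j}$, with all $m_j\ge5$, such that
\begin{enumerate}
\item[(a)] $\sum_jm_j^{1-s}=\infty$;
\item[(b)] $\nu_{G,G}(c)=0$, and for all $t\ge1$ the group $G$ has at most $2^{f(t)}$ open normal subgroups of index at most $2^t$.
\end{enumerate}
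\end{proposition}

\begin{proof}
Since $J_s(f)=\infty$, the function $f$ is unbounded. With $t_*$ and $\beta$ as in the definition of regularity, put
\[
\gamma=\frac1\beta-1,\qquad
\Gamma=3+2\int_0^\infty2^{-x^\gamma}dx,\qquad
g=f/\Gamma .
\]
For integers $j>g(t_*)$, let $t_j$ be the least $t\ge t_*$ with $g(t)=j$, and put $\sigma_j=t_j/j$. Suppose that $t\ge t_*$ and $j>y=g(t)$. Then $t_j>t$, so $j/t_j^\beta\le y/t^\beta$. Equivalently,
\begin{equation}\label{e:sigma}
\sigma_j\ge(t/y)(j/y)^\gamma .
\end{equation}
Taking $t=t_*$ gives $\sigma_j\gg j^\gamma$. In particular $\sigma_j\to\infty$, and $\log2t_j\ll\log\sigma_j$ for large $j$.

Let $m_j$ be the least $m\ge5$ with $\log|A_m|\ge\sigma_j$. For large $j$,
\begin{equation}\label{e:mj}
m_j\asymp\frac{\sigma_j}{\log\sigma_j}\ll\frac{t_j}{j\log2t_j}.
\end{equation}
Let $G=\prod_{j\ge j_0}A_{m_j}$, where $j_0$ is large. In particular we require $\sigma_j>\max\{t_*,\log c\}$ for all $j\ge j_0$.

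\emph{Generation.} Since $\sigma_j\gg j^\gamma$, the factor $A_m$ occurs $O((m\log m)^{1/\gamma})$ times. By Hall \cite{Hall}, $A_m^e$ is $2$-generated if $e\le P_2(A_m)|A_m|^2/|\Aut A_m|$. By Dixon's theorem, this bound is at least $m!/8$ for large $m$. Powers of distinct simple groups have no common composition factor. So, for $j_0$ large, every finite quotient of $G$ is $2$-generated, and hence so is $G$.

\emph{Proof of (a).} For large $t$ we have $g(t)^s\ll\sum_{j_0\le j\le g(t)}j^{s-1}$, and $j\le g(t)$ implies $t_j\le t$. So a tail of the divergent integral $J_s(g)$ is
\[
\ll\sum_{j\ge j_0}j^{s-1}\int_{t_j}^\infty\frac{(\log2t)^{s-1}}{t^s}\,dt
\ll\sum_{j\ge j_0}\Bigl(\frac{j\log2t_j}{t_j}\Bigr)^{s-1}
\ll\sum_{j\ge j_0}m_j^{1-s},
\]
by \eqref{e:mj}.

\emph{Proof of (b).} The open normal subgroups are the kernels of the projections onto finite sets $E$ of factors. If the index is at most $2^t$, then $\sum_{j\in E}\sigma_j\le t$. For $t\le\max\{t_*,\log c\}$ this forces $E=\emptyset$. For $t\ge t_*$, put $y=g(t)$. The number of such $E$ is at most
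\[
\sum_E2^{\,y-(y/t)\sum_{j\in E}\sigma_j}=2^y\prod_j\bigl(1+2^{-\sigma_jy/t}\bigr).
\]
Use $\log(1+x)\le2x$, and apply \eqref{e:sigma} to the terms with $j>y$. The logarithm of the right side is then at most
\[
y+2y+2\sum_{j>y}2^{-(j/y)^\gamma}\le\Gamma y=f(t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Assume (i). For $G$ and $N$ as in (ii), we have $w_{G,N}(t)=0$ for $t\le\log c$, and $w_{G,N}\le2f$ by Lemma~\ref{l:wnu}. So
\[
J_d(w_{G,N})\le2^d\int_{\log c}^\infty(f(t)/t)^d(\log2t)^{d-1}\,dt .
\]
This tends to $0$ as $c\to\infty$, and Theorem~\ref{B} gives (ii). For $G$ as in (iii), the function $w_{G,G}$ is locally bounded and eventually at most $2f$. So $\zeta_G(d)<\infty$ by Theorem~\ref{B}, and Lemma~\ref{l:positive} gives (iii).

Now suppose that (i) fails. Given $c\ge2$, take $G$ from Proposition~\ref{p:example} with $s=d$. By inclusion--exclusion, $d$ random elements of $A_m$ have a common fixed point with probability at least
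\[
m^{1-d}-\tbinom m2\bigl(m(m-1)\bigr)^{-d}\ge\tfrac12m^{1-d}.
\]
Hence the finite quotients $G_l=\prod_{j\le l}A_{m_j}$ satisfy
\[
P_d(G_l)\le\prod_{j\le l}\bigl(1-\tfrac12m_j^{1-d}\bigr)\longrightarrow0 .
\]
So $P_d(G)=0$, and (iii) fails. The groups $G_l$, with $N=G_l$, satisfy the hypotheses of (ii). Since $c$ was arbitrary, (ii) fails for every $\varepsilon<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
For $f(t)=t^\alpha$ and $s>1$, the integral $J_s(f)$ converges exactly when $s>1/(1-\alpha)$. Lemma~\ref{l:wnu} and Theorem~\ref{B} therefore give the bound on the abscissa. An integer $d>1/(1-\alpha)$ is at least $2$, so Lemma~\ref{l:positive} gives the statements on generation.

For $s=1/(1-\alpha)$, Proposition~\ref{p:example} gives a group satisfying the hypothesis. The point stabilizers in its factors show that $\zeta_G(s)\ge\sum_jm_j^{1-s}=\infty$. So the bound is attained when $\alpha\ge1/3$.

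For $\alpha<1/3$, let $G=\prod_iX_i$, where $X_i=\F_{q_i}^2\rtimes\SL_2(q_i)$ and $4\le q_1<q_2<\cdots$ are powers of $2$. Each $X_i$ has exactly three normal subgroups $Y$, and each satisfies $[Y,X_i]=Y$. So every open normal subgroup of $G$ is a product of normal subgroups of the $X_i$. The number of index at most $x$ is thus at most $3^{\#\{i:\,q_i\le x\}}$. This is at most $2^{(\log x)^\alpha}$ if the $q_i$ grow fast enough. By (F7), the socle of $X_i$ has $q_i^3$ complements, each of index $q_i^2$. Hence $z_{3/2}(X_i)=1$ for all $i$, and $\zeta_G(3/2)=\infty$.
\end{proof}

In the last example $J_{3/2}(w_{G,G})$ is finite. So the condition $s>3/2$ in Theorem~\ref{B} is also best possible.

\begin{thebibliography}{99}
\small

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.

\bibitem{AS} M. Aschbacher and L. Scott, Maximal subgroups of finite groups, \emph{J. Algebra} 92 (1985), 44--80.

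\bibitem{BEJ} A. Ballester-Bolinches, R. Esteban-Romero and P. Jim\'enez-Seral, Bounds on the number of maximal subgroups of finite groups, \emph{Results Math.} 78 (2023), article 35.

\bibitem{Bell} G. W. Bell, On the cohomology of the finite special linear groups, I, \emph{J. Algebra} 54 (1978), 216--238.

\bibitem{Bh} M. Bhattacharjee, The probability of generating certain profinite groups by two elements, \emph{Israel J. Math.} 86 (1994), 311--329.

\bibitem{DL} E. Detomi and A. Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, \emph{J. London Math. Soc.} 87 (2013), 689--706.

\bibitem{Dix} J. D. Dixon, The probability of generating the symmetric group, \emph{Math. Z.} 110 (1969), 199--205.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{Ga} W. Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen, \emph{Illinois J. Math.} 3 (1959), 469--476.

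\bibitem{GH} R. M. Guralnick and C. Hoffman, The first cohomology group and generation of simple groups, in \emph{Groups and Geometries (Siena, 1996)}, Birkh\"auser, 1998, 81--89.

\bibitem{GK} R. M. Guralnick and W. M. Kantor, Probabilistic generation of finite simple groups, \emph{J. Algebra} 234 (2000), 743--792.

\bibitem{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, Representation growth in positive characteristic and conjugacy classes of maximal subgroups, \emph{Duke Math. J.} 161 (2012), 107--137.

\bibitem{Hall} P. Hall, The Eulerian functions of a group, \emph{Quart. J. Math.} 7 (1936), 134--151.

\bibitem{HQ} S. Harper and M. Quick, The probability of generating finite and profinite groups, arXiv:2601.16650 (2026).

\bibitem{JP} A. Jaikin-Zapirain and L. Pyber, Random generation of finite and profinite groups and group enumeration, \emph{Ann. of Math.} 173 (2011), 769--814.

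\bibitem{KaL} W. M. Kantor and A. Lubotzky, The probability of generating a finite classical group, \emph{Geom. Dedicata} 36 (1990), 67--87.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Li} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} 50 (1985), 426--446.

\bibitem{LPS} M. W. Liebeck, L. Pyber and A. Shalev, On a conjecture of G. E. Wall, \emph{J. Algebra} 317 (2007), 184--197.

\bibitem{LS} M. W. Liebeck and A. Shalev, The probability of generating a finite simple group, \emph{Geom. Dedicata} 56 (1995), 103--113.

\bibitem{Lub} A. Lubotzky, The expected number of random elements to generate a finite group, \emph{J. Algebra} 257 (2002), 452--459.

\bibitem{LM} A. Lucchini and F. Morini, The probability of generating finite groups with a unique minimal normal subgroup, \emph{Pacific J. Math.} 203 (2002), 429--440.

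\bibitem{LMS} A. Lucchini, M. Moscatiello and P. Spiga, A polynomial bound for the number of maximal systems of imprimitivity of a finite transitive permutation group, \emph{Forum Math.} 32 (2020), 713--721.

\bibitem{Mann} A. Mann, Positively finitely generated groups, \emph{Forum Math.} 8 (1996), 429--459.

\bibitem{MS} A. Mann and A. Shalev, Simple groups, maximal subgroups, and probabilistic aspects of profinite groups, \emph{Israel J. Math.} 96 (1996), 449--468.

\bibitem{Q} M. Quick, Probabilistic generation of wreath products of non-abelian finite simple groups, II, \emph{Internat. J. Algebra Comput.} 16 (2006), 493--503.

\end{thebibliography}

\end{document}
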